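# Spin-glass films renormalize to zero temperature: exact bounds on the dimensional crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aging in a spin-glass film of thickness $L$ is usually analyzed by mapping the film onto a 2D system whose effective temperature has a positive limit as $L$ grows. We test this picture by exact methods, for the Edwards-Anderson film with an arbitrarily weak random tail $r^{-\alpha}$, $2<\alpha<3$. For Gaussian couplings, at every temperature with bulk order, we prove that the block-spin correlations keep their bulk plateau value up to distances of order $L^{1/(\alpha-2)}\gg L$. Hence the effective temperature flows to zero, and dynamic scaling is incompatible with a saturation time proportional to the crossover time. A weaker statement holds for $\pm J$ couplings. The exponent is exact for the hierarchical version of the film. Nothing is assumed about replica symmetry breaking.

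## I. Introduction

A bulk spin glass quenched below its critical temperature $T_c$ does not equilibrate in the laboratory: its correlation length $\xi$ keeps growing for as long as one can wait [1]. Thin films are valuable because they confront this growth with a known length, the thickness $L$. They have been used to measure the aging rate $z=d\log t/d\log\xi$ [2,3] and, recently, to follow 2D growth up to equilibrium [4].

The reference numerical study of these experiments is due to Fernandez, Marinari, Martin-Mayor, Paga and Ruiz-Lorenzo [5]. They found that the longitudinal length $\xi^\parallel$ keeps growing after the transverse one has saturated, and they distinguished four dynamical regimes. Their Renormalization Group (RG) analysis rests on

$$\xi^{\parallel,\rm eq}(T,L)=L\,\xi^{\rm 2D}(T_{\rm eff}),\tag{1}$$

where, for $T<T_c$, $T_{\rm eff}$ is argued to have a positive large-$L$ limit, close to $T$. The saturation time is then

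$$t_{\rm sat}(T,L)\approx K(T)\,t_{\rm 3D}(T,L),\tag{2}$$

with $t_{\rm 3D}$ the time at which the bulk length reaches $L$. Equation (2) justifies reading the bulk aging rate from $t_{\rm sat}$. A saturation length linear in $L$ is also assumed in Ref. [4].

Yet, below $T_c$, only the $L=4$ film could be equilibrated in Ref. [5]. The phenomenological theory of Fisher and Huse predicts a superlinear length [6]. In long prisms, Bernaschi et al. recently measured $\xi\propto L^{1.35(3)}$ [7], in agreement with a replica computation [8]. We know of no proof of either behavior in a film. The closest rigorous results establish low-temperature order in 1D long-range and hierarchical models [9,10].

Here we settle the question for Edwards-Anderson films with a weak power-law tail. We determine the large-$L$ limit of the block-spin correlation function at every temperature. Throughout the ordered phase this limit does not decay with distance, and $\xi^{\parallel,\rm eq}/L$ diverges at least as a power of $L$.

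The paper is arranged as follows. Section II recalls the expected effect of a tail in 2D and 3D. Section III defines the model and the observables. The results are stated in Sect. IV, and their scope is discussed in Sect. V. The proofs are in the appendices.

## II. Power-law tails in 2D and 3D

This section motivates the model. It is not used in any proof.

Random couplings of typical size $r^{-\alpha}$ contribute a stiffness exponent $D-\alpha$. They are expected to be irrelevant at low temperature when $D-\alpha$ is below the short-range exponent $y_D$ [11]. Numerically, $y_3=0.24(1)$ [12] and $y_2\approx-0.28$ [13]. At the 3D critical point the condition for irrelevance is $2\alpha-3>2-\eta$, with $\eta\approx-0.39$ [14].

All three conditions hold for $2.76\lesssim\alpha<3$. In this window, the usual criteria place our model in the universality class of the nearest-neighbor film, at each of the fixed points involved in the crossover. The RKKY exchange of metallic spin glasses has $\alpha=3$.

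## III. Model and protocol

Spins $\sigma_x=\pm1$ occupy a periodic $M\times M\times L$ lattice. For convenience, $M\ge L\ge4$ are powers of two and $|x|$ is the maximum norm on the torus. The Hamiltonian is

$$H=-\sum_{\langle x,y\rangle}J_{xy}\sigma_x\sigma_y-a\sum_{\{x,y\}}\frac{g_{xy}}{|x-y|^{\alpha}}\,\sigma_x\sigma_y,\qquad a>0,\quad 2<\alpha<3.\tag{3}$$

The first sum runs over nearest neighbors, and the second over all pairs. All couplings are independent. The $g_{xy}$ are standard Gaussians, and so are the $J_{xy}$, except in Theorem 2. The amplitude $a$ can be arbitrarily small.

At $t=0$ the film is quenched from a random configuration to the temperature $T=1/\beta$. It then follows Metropolis dynamics, each spin attempting flips at unit rate. Since $M$ is finite, the limit $t\to\infty$ is the Gibbs measure. Quantities without a time argument refer to this limit, and our bounds are uniform in $M$.

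We write $\mathbb E$ for the disorder average, $\langle\cdot\rangle$ for the thermal average over independent replicas, and $\|X\|^2=\mathbb E\langle X^2\rangle$. The overlap field is $q_x=\sigma_x^1\sigma_x^2$, and $q_A$ is its mean over a set $A$. The correlation function is

$$C_4(x-y)=\mathbb E\langle q_xq_y\rangle=\mathbb E\langle\sigma_x\sigma_y\rangle^2\in[0,1].$$

As in Ref. [5], the block spin $Q$ is the mean of $q_x$ over an $L^3$ cube, and $C_4^{\rm RG}(R)=\mathbb E\langle Q(0)Q(R)\rangle$ refers to cubes displaced by $RL$ along a longitudinal axis. We use the same estimator,

$$\xi_{12}^\parallel=I_2/I_1,\qquad I_k=\sum_{r=1}^{M/2}r^k\,C_4(r,0,0),$$

and define $\xi_{12}^{\rm RG}$ likewise from $C_4^{\rm RG}$.

Let $B_j$ be a box with sides $2^j$, $2^j$ and $\min(2^j,L)$, and put $m_j=\|q_{B_j}\|$. The bulk order parameter is

$$q_{\rm 3D}(T)=\lim_{j\to\infty}\ \lim_{M=L\to\infty}m_j .$$

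Both limits exist (Appendix C). Thus $q_{\rm 3D}^2$ is the spatially averaged plateau of the 3D correlation function, and the spin-glass phase is the set of temperatures where $q_{\rm 3D}>0$.

Unless stated otherwise, $c$ and $C$ are positive constants that may depend on $a$, $\alpha$ and $T$, but not on $L$ or $M$.

## IV. Results

The length that governs our bounds is

$$\ell_*=(aL/T)^{1/(\alpha-2)} .$$

Since $\alpha<3$, it outgrows the thickness for any $a$ and $T$.

**Theorem 1.** *Fix $a>0$ and $2<\alpha<3$.*

*(i) For every $T>0$, all large $L$, and $0\le R\le M/(2L)$ with $(R+1)L\le c\,\ell_*$,*

$$\big|C_4^{\rm RG}(R)-q_{\rm 3D}^2\big|\le\frac{C}{(\log L)^{1/32}}+C\Big[\log\frac{\ell_*}{(R+1)L}\Big]^{-1/16}.\tag{4}$$

*(ii) If $q_{\rm 3D}(T)>0$, then for all large $L$ and all $M\ge\ell_*$,*

$$\xi_{12}^\parallel\ge c\,L^{1/(\alpha-2)},\qquad \xi_{12}^{\rm RG}\ge c\,L^{(3-\alpha)/(\alpha-2)}.\tag{5}$$

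*(iii) There is $c_0>0$, depending only on $\alpha$, such that for $T\le c_0a$ one has $q_{\rm 3D}\ge1/2$, and $C_4(x)\ge1/2$ for all $|x|\le c_0\ell_*$, in every film.*

The bulk statement in (iii) is the 3D counterpart of the order found in Ref. [9]. We include it to show that the hypothesis of (ii) is satisfied at low temperature. Parts (i) and (ii) need no low-temperature assumption.

The proof has two steps. First, the film and the bulk agree on cubes of side $L^{1/4}$, because their free energies are close and have bounded curvature. Second, the overlap of a small box is transmitted to larger and larger boxes with a summable error. This transmission survives the change from three to two dimensions and continues up to $\ell_*$.

Equation (4) identifies the limit of the block-spin transformation at the level of two-point functions. For each fixed $R$,

$$\lim_{L\to\infty}C_4^{\rm RG}(R)=q_{\rm 3D}^2 .$$

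In the ordered phase the normalized function therefore tends to one at all distances, as in a frozen 2D system. In Eq. (1), $\xi^{\rm 2D}(T_{\rm eff})$ must diverge. The mapping presupposes that $\xi^{\rm 2D}$ diverges only at zero temperature, so it requires $T_{\rm eff}\to0$.

Two questions remain about the statics: whether Gaussian short-range couplings are essential, and whether the exponent is optimal. For the first, we have a dichotomy that covers the $\pm J$ couplings of Ref. [5].

**Theorem 2.** *Let the $J_{xy}$ in (3) have any common distribution. The transverse boundary conditions may be periodic or open. For each $1<\kappa<1/(\alpha-2)$ there is $p<\infty$ such that, at any $T$, for all large $L$ and $M\ge\ell_*$,*

$$\xi_{12}^{\rm RG}\ge c\,\big[C_4^{\rm RG}(0)\big]^p\,L^{\kappa-1}-\tfrac18 .$$

So $\xi_{12}^{\rm RG}$ can stay bounded only if the block spins themselves vanish as a power of $L$, as they do at a critical point. A film that is ordered on the scale of its thickness is correlated far beyond it.

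For the second question, consider the hierarchical film, in the spirit of Ref. [15]. Drop the nearest-neighbor term in (3). Replace $|x-y|$ by $d(x,y)=2^j$, where $j$ is the smallest level at which $x$ and $y$ belong to the same box of the dyadic tiling by copies of $B_j$.

**Proposition 3.** *In the hierarchical film with $T\le c_0a$, one has $\mathbb E\langle\sigma_x\sigma_y\rangle^2\ge1/2$ for $d(x,y)\le c_0\ell_*$. For all $x\ne y$,*

$$\mathbb E\langle\sigma_x\sigma_y\rangle^2\le C(\alpha)\,[\ell_*/d(x,y)]^{2(\alpha-2)}.$$

In that film, the range of the correlations is thus $\ell_*$ up to constants, in its dependence on both $L$ and $T$.

We now turn to the dynamics. Let $t_{\rm sat}$ be the first time at which $\xi_{12}^\parallel(t)$ reaches half of its equilibrium value.

**Corollary 4.** *Under the hypotheses of Theorem 1(ii):*

*(a) Let $t_L$ be any time unit such that, for each fixed $u$, $\sup_{t\le ut_L}\xi_{12}^\parallel(t)/L$ stays bounded as $L\to\infty$. Then $t_{\rm sat}/t_L\to\infty$.*

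*(b) If moreover $\xi_{12}^\parallel(t)\le CL(1+t/t_L)^{1/z_2}$ for some $z_2>0$, then $t_{\rm sat}\ge c\,t_L\,L^{z_2(3-\alpha)/(\alpha-2)}$ for large $L$.*

*(c) With no dynamical hypothesis, the equilibrium autocorrelation obeys $\mathbb E\langle\sigma_x(0)\sigma_x(t)\rangle\ge q_{\rm 3D}^2/8$ for all $t\le c\,L^{\alpha/(\alpha-2)}$.*

Parts (a) and (b) follow at once from (5). Part (c) is proved in Appendix E.

With $t_L=t_{\rm 3D}$, the hypothesis of (a) expresses the dynamic scaling of the crossover observed in Ref. [5]. *Dynamic scaling and Eq. (2) therefore cannot both hold.* If scaling holds, the 2D growth regime occupies an ever wider window as the film thickens.

Part (b) quantifies the resulting bias in the aging rate, given a growth law. For example, the measured 2D value $z_2\approx7.14$ [16] and $\alpha=2.8$ would make $\log t_{\rm sat}/\log L$ exceed $\log t_{\rm 3D}/\log L$ by at least about $1.8$, asymptotically.

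## V. Conclusions

For the films (3), growth after transverse saturation, discovered numerically in Ref. [5], is a theorem, and it is stronger than that work proposed. In the whole ordered phase, the longitudinal length exceeds the thickness by at least a power of $L$. The effective 2D temperature has no positive limit. This holds whether or not the phase breaks replica symmetry.

The limitations are the following.

- The proofs require $a>0$ and $\alpha<3$. They do not cover the strictly nearest-neighbor model or the RKKY exponent. Extending the conclusions to those cases relies on the universality argument of Sect. II, which is not a proof.
- On the cubic lattice we obtain only lower bounds. For $\alpha$ near 3, the true exponent should be larger; Ref. [6] suggests $1+y_3/|y_2|\approx1.9$.
- We do not derive the time dependence within each of the four regimes.
- Our constants are far too poor to describe the simulated thicknesses $L\le16$.

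A direct test for the nearest-neighbor model would be to equilibrate films of several thicknesses at one temperature below $T_c$, and to check whether $\xi_{12}^{\rm RG}$ grows with $L$.

## Appendix A: Gauge symmetry and the free energy

Consider any Ising model with Boltzmann weight

$$\exp\Big(\sum_S c_S\,g_S\,\sigma_S\Big).\tag{A1}$$

Here the $\sigma_S$ are finitely many products of spins (repetitions are allowed), the $c_S$ are real, and the $g_S$ are independent standard Gaussians. Put $F(c)=\mathbb E\log Z$. Gaussian integration by parts gives

$$\partial F/\partial c_S=c_S\big(1-\mathbb E\langle\sigma_S\rangle^2\big).\tag{A2}$$

In particular, adding terms raises $F$ by at least $0$ and at most half of their total variance.

The next lemma combines gauge symmetry with log-concavity. This device is used in Refs. [9,17]; Ref. [17] also discusses its origins.

**Lemma A.** *For $X(\sigma)=\sum_Sh_Sg_S\sigma_S$ and real $t$,*

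$$\mathbb E\big\langle e^{t(X-\mathbb E\langle X\rangle)}\big\rangle\le e^{t^2|h|^2/2},\qquad 0\le\frac{d^2}{dt^2}F(c+th)\le|h|^2,$$

*where $|h|^2=\sum_Sh_S^2$.*

*Proof.* The change of variables $\hat g_S=g_S\sigma_S$ leaves $Z$ invariant. Hence, under $\mathbb E\langle\cdot\rangle$, the vector $\hat g$ has density proportional to

$$\exp\big[-|\hat g|^2/2+c\cdot\hat g-\log Z(\hat g)\big].$$

The Brascamp–Lieb inequality [18] states that a density $e^{-U}$ with $U''\ge\mathbb 1$ satisfies ${\rm Var}(h\cdot\hat g)\le|h|^2$. Since $\log Z$ is convex, it applies to our density and to all its exponential tilts. So the cumulant generating function of $X=h\cdot\hat g$ has second derivative at most $|h|^2$, which is the first claim. The second derivative of $F$ is the mean thermal variance of $X$, which is at most its total variance. ∎

We use two consequences. For a weight $0\le f\le1$, write $\mathbb E_fX=\mathbb E\langle fX\rangle/\mathbb E\langle f\rangle$. Jensen's inequality, optimized over $t$, gives

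$$|\mathbb E_fX-\mathbb E\langle X\rangle|\le|h|\sqrt{2\log(1/\mathbb E\langle f\rangle)}.\tag{A3}$$

Also, suppose that two functions have second derivatives in $[0,1]$ and differ by at most $\Delta$ on $[-\tau,\tau]$. Taylor's formula gives

$$|F_1'(0)-F_2'(0)|\le\Delta/\tau+\tau/2.\tag{A4}$$

## Appendix B: Synchronization of two boxes

**Lemma B.** *In a model (A1), let $A$ and $B$ be disjoint sets of $V$ sites each. Suppose that some permutation of the sites exchanges $A$ and $B$ and preserves the law of the Hamiltonian. Suppose also that every pair in $A\cup B$ has a coefficient $c_S\ge\lambda/V$, with $\lambda\ge2$. Then*

$$\|q_A-q_B\|^2\le K(\log\lambda)^{-1/16},$$

*with $K$ an absolute constant.*

The proof is a quantitative form of Panchenko's replica-duplication and synchronization arguments [19], which are based on the Ghirlanda–Guerra identities [20]. Other finite-size versions appear in Ref. [21]. We need an explicit rate, valid for the unperturbed model.

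*Proof.* Let $1/\epsilon$ be a large integer, and set

$$N=\frac3\epsilon,\quad\omega=\frac{\epsilon^5}{256},\quad d=\Big\lceil\Big(\frac{4N^2}{\epsilon\omega}\Big)^2\Big\rceil,\quad\Theta=\Big(\frac5\omega\Big)^N,\quad\gamma=\frac{4^d\sqrt{2\Theta}}{\omega}.$$

Then $\log\gamma=O(\epsilon^{-16})$.

**Step 1: a removable perturbation.** Add $\gamma\sum_{i,j=0}^dY_{ij}$ to the exponent in (A1). Here $Y_{ij}$ is the sum, over all ordered choices of $i$ sites in $A$ and $j$ sites in $B$ (with repetitions), of the corresponding spin product times an independent centered Gaussian of variance $V^{-i-j}$. Its covariance is $q_A^iq_B^j$. The new model is again of the form (A1), and it keeps the exchange symmetry.

Write $(q_A-q_B)^2=2/V+\sum_{\{x,y\}}w_{xy}q_xq_y$, with $w_{xy}=\pm2/V^2$. By (A2), $\|q_A-q_B\|^2$ is a constant minus the derivative of $F$ along the vector $(w_{xy}/c_{xy})$. This vector has norm at most $\sqrt8/\lambda$.

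The perturbation changes $F$ by at most $\Delta=\gamma^2(d+1)^2/2$, whatever the other coefficients. By Lemma A and (A4) with $\tau=\sqrt{2\Delta}$, it changes $\|q_A-q_B\|^2$ by at most $\sqrt8\,\gamma(d+1)/\lambda$. This is at most $\epsilon$ once $\log\lambda\ge K_0\epsilon^{-16}$, with $K_0$ absolute.

It therefore suffices to show that $\|q_A-q_B\|^2\le204\epsilon$ in the perturbed model. Bounded values of $\lambda$ are covered by enlarging $K$. From now on, $\mathbb P$ denotes probability under $\mathbb E\langle\cdot\rangle$ in the perturbed model.

**Step 2: a conditional identity.** Let $\mathcal E$ be a set of configurations of $n\le N$ replicas. Given $\sigma^1,\dots,\sigma^{n-1}$, let

$$\Omega=\{\sigma:(\sigma^1,\dots,\sigma^{n-1},\sigma)\in\mathcal E\},$$

and let $W$ be the Gibbs weight of $\Omega$. For $0<\delta\le\infty$, put

$$\theta=\frac{W}{W+\delta},\qquad f=(1-\theta)\,1_{\mathcal E}.$$

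Let $\psi(q_A,q_B)\in[0,1]$ be $(N/\epsilon)$-Lipschitz in each variable. Write $\psi_{ln}$ for its value on replicas $l$ and $n$, and $\bar\psi=\mathbb E\langle\psi_{12}\rangle$. Let $\langle\psi\rangle_n$ be the Gibbs average of $\psi_{n,n+1}$ over $\sigma^{n+1}$, and $\langle\psi\rangle_{n,\Omega}$ the same average conditioned on $\sigma^{n+1}\in\Omega$. We claim that, if $\mathbb E\langle f\rangle\ge e^{-\Theta}$,

$$\Big|\mathbb E_f\Big[\bar\psi+\sum_{l<n}\psi_{ln}-(n-\theta)\langle\psi\rangle_n-\theta\langle\psi\rangle_{n,\Omega}\Big]\Big|\le2\omega.\tag{B1}$$

Let $\phi=\sum\phi_{ij}q_A^iq_B^j$ be the Bernstein polynomial of $\psi$ on $[-1,1]^2$, of degree $d$ in each variable. Then $|\phi-\psi|\le2N/(\epsilon\sqrt d)\le\omega/(2N)$ and $\sum|\phi_{ij}|\le4^d$. Replacing $\psi$ by $\phi$ changes the bracket in (B1) by at most $\omega$.

Take $X=\gamma^{-1}\sum\phi_{ij}Y_{ij}$, whose covariance with the exponent is $\phi$. Integration by parts gives $\mathbb E\langle X\rangle=\phi(1,1)-\bar\phi$ and

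$$\mathbb E_fX(\sigma^n)=\mathbb E_f\Big[\phi(1,1)+\sum_{l<n}\phi_{ln}-n\langle\phi\rangle_n-\theta\big(\langle\phi\rangle_{n,\Omega}-\langle\phi\rangle_n\big)\Big].$$

The last term comes from $d\log f=-\theta\,d\log W$. By (A3), the two means differ by at most $4^d\sqrt{2\Theta}/\gamma=\omega$. This proves (B1).

**Step 3: a forbidden triangle.** Put $q_\pm=(q_A\pm q_B)/2$. Suppose, for a contradiction, that

$$\mathbb P(q_-\ge7\sqrt\epsilon)\ge\epsilon.\tag{B2}$$

Then, for some interval $I$ of length $\epsilon$, the event $\mathcal E=\{q_+\in I,\ q_-\ge7\sqrt\epsilon\}$ has probability at least $\epsilon^2/2$. By the exchange symmetry, so has $\{q_+\in I,\ q_-\le-7\sqrt\epsilon\}$.

Choose $\psi$ equal to one on the latter set, and zero unless $q_-\le0$ and $q_+$ is within $\epsilon$ of $I$. Equation (B1) with $n=2$ and $\delta=\infty$ gives $\mathbb E_f\langle\psi\rangle_2\ge\epsilon^2/8$. After relabeling, three replicas satisfy

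$$q_-^{12}-q_-^{13}\ge7\sqrt\epsilon,\qquad|q_+^{12}-q_+^{13}|\le2\epsilon\tag{B3}$$

with probability at least $\epsilon^4/16$.

The largest of the three values of $q_+$ lies in one of $2/\epsilon$ intervals $[u-\epsilon,u]$. Given (B3), one of two cases then occurs:

$$\text{(a)}\ \ q_+^{23}\ge u-\epsilon;\qquad\qquad\text{(b)}\ \ q_+^{12},\,q_+^{13}\ge u-3\epsilon.$$

Fix $u$ and a case, and let $\mathcal T$ be the event that (B3) and this case hold, with all three $q_+\le u$. For some choice, $\mathbb P(\mathcal T)\ge\epsilon^5/64=4\omega$. In particular, $\mathbb P(q_+\le u)\ge4\omega$.

**Step 4: duplication.** Divide $n$ replicas into three nonempty groups. Let $\mathcal E_n$ be the event that every triple with one replica from each group belongs to $\mathcal T$, and that every pair has $q_+\le u+n\epsilon/N$. Put $p_n=\mathbb P(\mathcal E_n)$ and $S_n=\log(2/p_n)$.

We show by induction that $S_n\le(5/\omega)^{n-2}$ for $3\le n\le N$, whatever the group sizes. The case $n=3$ follows from Step 3.

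Label the replicas so that $\sigma^n$ is in the group to be enlarged, and use Step 2 with $\mathcal E=\mathcal E_n$. Averaging over $\sigma^n$ gives

$$\mathbb E\langle f\rangle=\delta\,\mathbb E\langle\theta\rangle,\qquad\frac{d\log\mathbb E\langle\theta\rangle}{d\log(1/\delta)}=1-\mathbb E_f\theta.$$

For $\delta\le1$ we have $p_n/2\le\mathbb E\langle\theta\rangle\le1$. By the mean value theorem, some $\delta\in[e^{-S_n/\omega},1]$ satisfies $\mathbb E_f\theta\ge1-\omega$. For this $\delta$, $\mathbb E\langle f\rangle\ge\delta p_n/2\ge e^{-\Theta}$, so (B1) applies.

Let $\psi$ be zero for $q_+\le u+n\epsilon/N$, one for $q_+\ge u+(n+1)\epsilon/N$, and linear in between. Then $\bar\psi\le1-4\omega$, and $\psi_{ln}=0$ on $\mathcal E_n$. Equation (B1) gives $\mathbb E_f[\theta\langle\psi\rangle_{n,\Omega}]\le1-2\omega$, and hence

$$\mathbb E_f\big[\theta\langle1-\psi\rangle_{n,\Omega}\big]\ge\omega.$$

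On $\mathcal E_n$, a new replica in $\Omega$ with $\psi_{n,n+1}<1$ produces $\mathcal E_{n+1}$. Since $1_{\mathcal E_n}W\ge\delta\theta f$,

$$p_{n+1}\ge\mathbb E\big\langle1_{\mathcal E_n}W\langle1-\psi\rangle_{n,\Omega}\big\rangle\ge\omega\delta^2p_n/2.$$

Thus $S_{n+1}\le\log(2/\omega)+(1+2/\omega)S_n\le5S_n/\omega$, where we used $S_n\ge\log2$. This closes the induction.

**Step 5: geometry.** By Step 4, there is a configuration in $\mathcal E_N$ with $1/\epsilon$ replicas in each group. Regard each replica, restricted to $A\cup B$, as the unit vector $\sigma/\sqrt{2V}$. Then $q_+$ is the scalar product, and $q_-$ is the bilinear form of the orthogonal matrix $P$ that equals $+1$ on $A$ and $-1$ on $B$.

The barycenters $b_1,b_2,b_3$ of the groups satisfy

$$|b_i|^2\le\epsilon+(1-\epsilon)(u+\epsilon)\le u+3\epsilon .$$

In case (a), $|b_2-b_3|^2\le8\epsilon$. In case (b), both $|b_1-b_2|^2$ and $|b_1-b_3|^2$ are at most $12\epsilon$. Either way, $|b_2-b_3|<7\sqrt\epsilon$. But averaging (B3) gives $b_1\cdot P(b_2-b_3)\ge7\sqrt\epsilon$, which is impossible because $|b_1|\le1$.

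So (B2) is false. By symmetry, $\|q_A-q_B\|^2=4\|q_-\|^2\le4(49\epsilon+2\epsilon)=204\epsilon$. ∎

## Appendix C: Renormalization Group

### 1. From one scale to the next

Let $V_j$ be the volume of $B_j$, and define

$$\lambda_j=\beta aV_j2^{-\alpha j}=\begin{cases}\beta a\,2^{(3-\alpha)j},&2^j\le L,\\ (\ell_*/2^j)^{\alpha-2},&2^j\ge L.\end{cases}$$

The sequence $s_j=\log_2\lambda_j$ is concave. Its two slopes, $3-\alpha$ and $2-\alpha$, are nonzero and smaller than one in absolute value.

**Lemma C.** *Let $j\le k$, $2^k\le M$ and $s=\min(s_j,s_k)\ge12$. Then every box $A$ in the dyadic tiling of $B_k$ by copies of $B_j$ satisfies*

$$\|q_A-q_{B_k}\|\le C(\alpha)\,s^{-1/32}.\tag{C1}$$

*In particular, $|m_j-m_k|\le C(\alpha)s^{-1/32}$.*

*Proof.* Starting at $i=j$, jump repeatedly from level $i$ to level $i'=\min(k,\,i+\lfloor s_i/6\rfloor)$. Within a level-$i'$ box, each pair has a coefficient at least $\beta a2^{-\alpha i'}\ge\sqrt{\lambda_i}/V_i$. Any two of its level-$i$ boxes are exchanged by a point inversion of the torus, so Lemma B applies to them.

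The overlap of the large box is the mean of the overlaps of the small ones. Hence it lies within $Cs_i^{-1/32}$ of each of them, in the norm $\|\cdot\|$.

The last jump costs at most $Cs^{-1/32}$. Any other jump covers at least $s_i/12$ levels $l$, on which $s_l\le7s_i/6$. Its cost is therefore at most $C\sum_{i\le l<i'}s_l^{-33/32}$. The $s_l$ form at most two arithmetic progressions, both bounded below by $s$. The total is at most $C(\alpha)s^{-1/32}$. ∎

### 2. The film and the bulk on small cubes

Let $\ell=2^j\le L/2$. For any two of our tori whose sides are multiples of $L$, we claim that

$$|m_j^2-\tilde m_j^2|\le C(\ell^3/L)^{1/2}.\tag{C2}$$

Write $m_j^2=\sum_xw(x)C_4(x)$. The weight $w$ is supported on $|x|<\ell$, sums to one, and obeys $0\le w\le\ell^{-3}$. Let $c(x)$ be $\beta$ times the standard deviation of the total coupling at displacement $x\neq0$, and set

$$h(x)=\frac{w(x)}{\rho\,c(x)},\qquad\rho^2=\sum_{x\ne0}\frac{w(x)^2}{c(x)^2}\le\frac{\ell^{2\alpha-3}}{(\beta a)^2}.$$

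Let $\mathcal F(t)$ be $\mathbb E\log Z$ per site, for the coefficients $c(x)+th(x)$. By (A2) and Lemma A,

$$\mathcal F'(0)=\frac{1-m_j^2}{2\rho},\qquad0\le\mathcal F''\le\tfrac12.$$

Cut both tori into independent cubes of side $L/2$. After the cut, they have the same free energy per site. The cut removes at most a fraction $6|x|/L$ of the pairs with displacement $x$. So the variance removed per site is at most

$$\frac6L\Big(\sum_{x\neq0}|x|\,c(x)^2+t^2\ell\Big).$$

The sum converges on $\mathbb Z^3$ because $\alpha>2$. Hence $|\mathcal F-\tilde{\mathcal F}|\le C/L$ for $|t|\le L^{-1/2}$. Now (A4) gives $|m_j^2-\tilde m_j^2|\le C\rho L^{-1/2}$, and (C2) follows because $2\alpha-3<3$.

### 3. A bound on the estimator

Since $0\le C_4\le1$, the distances $r>I_0/2$ carry at least half of $I_0$. Thus $I_1\ge I_0^2/4$. By Cauchy–Schwarz, $\xi_{12}^\parallel\ge I_1/I_0\ge I_0/4$.

For a longitudinal segment $\Sigma$ of $2^k\le M/2$ sites, $2^k\|q_\Sigma\|^2\le1+2I_0$. Also $\|q_\Sigma\|\ge m_k$, because $q_{B_k}$ is a mean of translates of $q_\Sigma$. The same reasoning applies to a row of block spins. For $L\le2^k\le M/2$ we obtain

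$$\xi_{12}^\parallel\ge\frac{2^km_k^2-1}8,\qquad\xi_{12}^{\rm RG}\ge\frac{2^km_k^2/L-1}8.\tag{C3}$$

### 4. Proof of Theorem 1

By (C2), $m_j$ has a bulk limit $m_j^{\rm 3D}$. Lemma C, applied on large cubic tori, shows that these limits form a Cauchy sequence. So $q_{\rm 3D}$ exists, and $|m_j^{\rm 3D}-q_{\rm 3D}|\le Cs_j^{-1/32}$ for large $j$.

(i) In the film, choose $j$ with $L^{1/4}/2<2^j\le L^{1/4}$. Equation (C2) gives $|m_j-m_j^{\rm 3D}|\le CL^{-1/16}$. Lemma C, from level $j$ to level $\log_2L$, then yields

$$\big|\,\|Q\|-q_{\rm 3D}\big|\le C(\log L)^{-1/32}.\tag{C4}$$

Let $k$ be the least integer with $2^k\ge(R+1)L$. Both blocks lie in a copy of $B_k$, and $s_k\ge12$ if $c$ is small enough. By Lemma C, $\|Q(0)-Q(R)\|\le Cs_k^{-1/32}$. The identity

$$C_4^{\rm RG}(R)=\|Q\|^2-\tfrac12\|Q(0)-Q(R)\|^2$$

now gives (4).

(ii) Choose $k$ with $c_1\ell_*/2<2^k\le c_1\ell_*$, for a small constant $c_1\le1/2$. For large $L$, we have $2^k\ge L$, and (C1) and (C4) give $m_k\ge q_{\rm 3D}/2$. Inserting this in (C3) proves (5).

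(iii) Let $K_1(\alpha)\ge2^{12}$ be so large that the right side of (C1) is at most $1/2$ when $2^s\ge K_1$. Suppose that $\lambda_0=\beta a\ge K_1$. Take the largest $k$ with $\lambda_k\ge K_1$ and $2^k\le M$. Then $2^k\ge L$, and either $2^k=M$ or $2^{k+1}>K_1^{-1/(\alpha-2)}\ell_*$.

Lemma C with $j=0$ gives $\|q_x-q_{B_k}\|\le1/2$ for every $x\in B_k$. For $x,y$ in any translate of $B_k$, it follows that

$$2[1-C_4(x-y)]=\|q_x-q_y\|^2\le1 .$$

In the bulk, the bound $\|q_x-q_{B_k}\|\le1/2$ holds at every level $k$. Since $\|q_x\|=1$, it gives $q_{\rm 3D}\ge1/2$. ∎

## Appendix D: Arbitrary short-range couplings

Lemma A is not available for $\pm J$ couplings. We replace Lemma B by a cruder inequality, which holds in any background. Hermite expansions were used to bound thermal covariances in Ref. [22].

**Lemma D.** *Let $A$ and $B$ be disjoint sets of $V$ sites each. Suppose that the exponent of the Boltzmann weight contains, for each $x\in A$ and $y\in B$, an independent centered Gaussian coupling of standard deviation at least $1/V$. Then*

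$$\mathbb E\langle q_A^2q_B^2\rangle\le12\,\mathbb E\langle q_Aq_B\rangle .$$

*Proof.* Split off from the exponent an independent term $g\cdot X(\sigma)$. Here $g$ is a standard Gaussian vector, and $X=(\sigma_x\sigma_y/V)_{x\in A,\,y\in B}$ is a unit vector with $X^1\cdot X^2=q_Aq_B$. Condition on all the remaining disorder.

Put $b(g)=\langle X\rangle$ and $\tilde X=X-b$. The derivatives $\nabla b$ and $\nabla^2b$ are the second and third thermal cumulants of $X$. In Euclidean tensor norms,

$$|\nabla b|^2=\langle(\tilde X^1\cdot\tilde X^2)^2\rangle,\qquad|\nabla^2b|^2=\langle(\tilde X^1\cdot\tilde X^2)^3\rangle\le4|\nabla b|^2.$$

Let $e_k$ be the squared norm of the degree-$k$ part of the Hermite expansion of $b$. Define

$$r=\mathbb E|b|^2=\sum_ke_k,\qquad v=\mathbb E|\nabla b|^2=\sum_kke_k .$$

Then $r=\mathbb E\langle q_Aq_B\rangle$, and $\sum_kk(k-1)e_k=\mathbb E|\nabla^2b|^2\le4v$. By Cauchy–Schwarz, $v^2\le r\sum_kk^2e_k\le5rv$, so $v\le5r$. Finally, since $|b|\le1$,

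$$\mathbb E\langle q_A^2q_B^2\rangle=\mathbb E|\nabla b+b\otimes b|^2\le2v+2r\le12r .$$

Averaging over the remaining disorder completes the proof. ∎

*Proof of Theorem 2.* Suppose that $L\le2^j\le2^k\le M$ and $\beta aL4^j2^{-\alpha k}\ge1$. Lemma D applies to any two distinct level-$j$ boxes in $B_k$, and its conclusion is trivial for $A=B$. Averaging over all pairs of boxes and using Jensen's inequality, we get

$$m_k^2\ge m_j^4/12.\tag{D1}$$

The map $x\mapsto(1+2x)/\alpha$ is an increasing contraction with fixed point $1/(\alpha-2)$. So there are exponents $1=x_0<\dots<x_n=\kappa$ with $\alpha x_{i+1}<1+2x_i$. For large $L$, (D1) applies between the successive scales $L^{x_i}$, rounded down to powers of two.

At the first scale, $m^2=C_4^{\rm RG}(0)$. At the last one, $m^2\ge12[C_4^{\rm RG}(0)/12]^{2^n}$. The second inequality in (C3) gives the theorem, with $p=2^n$. Only longitudinal translation invariance was used. ∎

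## Appendix E: The hierarchical film and the relaxation time

*Proof of Proposition 3.* Any two dyadic boxes of the same level are exchanged by an isometry of $d$. So Lemma C and the proof of Theorem 1(iii) apply, and they give the lower bound.

For the upper bound, let $d(x,y)=2^j$, and let $A$ be the level-$(j-1)$ box that contains $x$. Reversing all couplings between $A$ and its complement reverses $\langle\sigma_x\sigma_y\rangle$. Its mean over these couplings therefore vanishes. Its derivative with respect to any one of them is at most $\beta$ in absolute value. The Gaussian Poincaré inequality and $V_k\le L4^k$ give

$$\mathbb E\langle\sigma_x\sigma_y\rangle^2\le\beta^2a^2\,V_{j-1}\sum_{k\ge j}V_k2^{-2\alpha k}\le C(\alpha)\,(\ell_*/2^j)^{2(\alpha-2)}.\qquad∎$$

*Proof of Corollary 4(c).* Take $k$ as in the proof of Theorem 1(ii). For a fixed sample, let $G(t)$ be the equilibrium matrix $\langle\sigma_x(0)\sigma_y(t)\rangle$, with $x,y\in B_k$.

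By detailed balance, $G(t)$ is positive semidefinite and convex in $t$. The Dirichlet form of $\sum_xe_x\sigma_x$ is at most $2\sum_xe_x^2$, so $G(t)\ge G(0)-2t\,\mathbb 1$. Also ${\rm Tr}\,G(0)=V_k$, so $G(0)\le V_k\mathbb 1$. Therefore

$$V_k\,{\rm Tr}\,G(t)\ge{\rm Tr}[G(0)G(t)]\ge{\rm Tr}\,G(0)^2-2tV_k.$$

Averaging over the disorder gives $\mathbb E\langle\sigma_x(0)\sigma_x(t)\rangle\ge m_k^2-2t/V_k$. The claim follows from $m_k^2\ge q_{\rm 3D}^2/4$ and $V_k\ge c\,L^{\alpha/(\alpha-2)}$. ∎

## References

[1] E. D. Dahlberg et al., Rev. Mod. Phys. **97**, 045005 (2025).

[2] S. Guchhait and R. Orbach, Phys. Rev. Lett. **112**, 126401 (2014).

[3] Q. Zhai et al., Phys. Rev. B **95**, 054304 (2017).

[4] H. Li, R. L. Orbach and G. G. Kenning, arXiv:2604.13480.

[5] L. A. Fernandez, E. Marinari, V. Martin-Mayor, I. Paga and J. J. Ruiz-Lorenzo, Phys. Rev. B **100**, 184412 (2019); arXiv:1906.01646.

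[6] D. S. Fisher and D. A. Huse, Phys. Rev. B **36**, 8937 (1987).

[7] M. Bernaschi, L. A. Fernández, I. González-Adalid Pemartín, V. Martín-Mayor, G. Parisi and F. Ricci-Tersenghi, arXiv:2601.07926.

[8] S. Franz, G. Parisi and M. A. Virasoro, J. Phys. I (France) **4**, 1657 (1994).

[9] *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423; see also *Replica symmetry breaking in long-range spin glasses: the Dyson hierarchical model and the one-dimensional ring, with and without a random field*, arXiv:2612.47081.

[10] Y. R. Pei, arXiv:2609.38220.

[11] A. J. Bray, M. A. Moore and A. P. Young, Phys. Rev. Lett. **56**, 2641 (1986); D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).

[12] S. Boettcher, Phys. Rev. Lett. **95**, 197205 (2005).

[13] H. Khoshbakht and M. Weigel, Phys. Rev. B **97**, 064410 (2018).

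[14] M. Baity-Jesi et al. (Janus Collaboration), Phys. Rev. B **88**, 224416 (2013).

[15] S. Franz, T. Jörg and G. Parisi, J. Stat. Mech. (2009) P02002.

[16] L. A. Fernandez, E. Marinari, V. Martin-Mayor, G. Parisi and J. J. Ruiz-Lorenzo, J. Phys. A **52**, 224002 (2019).

[17] E. Marinari, J.-C. Mourrat and G. Parisi, arXiv:2612.39737; see also P. M. Aronow and P. Lopatto, arXiv:2609.09103.

[18] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[19] D. Panchenko, Ann. of Math. **177**, 383 (2013); Ann. Probab. **43**, 3494 (2015).

[20] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[21] A. Jagannath, arXiv:1412.7076; J.-C. Mourrat, arXiv:2004.01679.

[22] S. Chatterjee, Commun. Math. Phys. **337**, 93 (2015).
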